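\documentclass[12pt]{iopart}

\usepackage{iopams}
\newcommand{\kk}{\boldsymbol{\kappa}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title[Modulational instability for arbitrary input beams]{Modulational instability in photorefractive two wave and forward four wave mixing: exact gain for arbitrary input beams and grating phase}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The modulational instability gain is obtained for every plane wave solution of the photorefractive forward mixing equations, including those in which the beams exchange energy. The number of beam pairs, their amplitudes and phases, the grating phase shift, the saturation and the walk-off are all arbitrary. The input enters only through two real numbers. For an unshifted grating the gain follows from an explicit polynomial of degree eight, and for a shifted grating it has a closed form. We derive a necessary and sufficient condition for instability and a sharp upper bound on the gain, and show that the instability persists in the nonlinear equations. In particular, four beams which write a shifted grating are unstable if and only if $A_1A_4\neq A_2A_3$, whereas two such beams amplify a perturbation by at most a finite factor, however long the crystal.
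\end{abstract}

\maketitle

\section{Introduction}

A light beam can overcome its own diffraction by changing the refractive index of the medium in which it travels. Photorefractive (PR) crystals allow this at low optical power, and they offer two mechanisms for it. A single beam may write a waveguide for itself. Alternatively, two crossing beams may write a grating, and Bragg diffraction from this grating then focuses each of them. The second mechanism gives the holographic solitons proposed by Cohen et al.\ \cite{cohen}. Solitons bound only by mutual focusing were analysed by Salgueiro et al.\ \cite{salg}, and holographic solitons were observed in a photovoltaic crystal by Liu et al.\ \cite{liu}.

A nonlinearity which traps a narrow beam tends to break up a broad one. This is modulational instability (MI), the exponential growth of weak sidebands on a plane wave. MI driven by cross phase modulation is well known in fibres \cite{agr1,agr2}, and a mismatch of group velocities can destabilize an otherwise stable pair of waves \cite{kour}. In PR media, transverse instabilities have been studied for single beams \cite{saff04} and for counterpropagating beams \cite{saff93}. The closely related parametric amplification of pairs of scattered waves is reviewed by Sturman et al.\ \cite{sturman}.

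MI due to the holographic nonlinearity was studied by Jisha et al.\ \cite{jisha}, whose work is the starting point of this paper. They formulated the two wave and forward four wave mixing equations with diffraction and found the gain for beams of equal amplitude and phase. They took the grating to be in phase with the fringes, omitted walk-off, and held fixed the total intensity which normalizes the grating. Their plane waves are stationary, while a general input is not. For instance, when three beams generate a fourth, the intensities vary along the crystal, and so do the coefficients of the stability problem. The plane waves themselves are well understood: Fischer et al.\ \cite{fischer} solved forward four wave mixing exactly, and Stojkov and Beli\'c \cite{stojkov} described the unitary symmetries of PR four wave mixing. To our knowledge, the transverse stability of the general forward solution has not been determined. For the analogous problem in fibres, Armaroli and Trillo \cite{arm} computed Floquet multipliers numerically. For spinor condensates, M\"akel\"a et al.\ \cite{makela} used a basis which moves with the nonstationary state, and obtained constant coefficients in special cases. We borrow the idea of a moving basis.

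In this work, we solve the stability problem for every input, with any number of beam pairs and without the above restrictions on grating phase, walk-off and total intensity. The gain is given by (\ref{gain0}) for an unshifted grating and by (\ref{gain1}) for a shifted one. From these formulas we find exactly which inputs are unstable. The two spectra of \cite{jisha} turn out to be one and the same special case.

The paper is arranged in the following way. Section \ref{sec2} introduces the model, treats two beams, and derives a bound on the growth of perturbations which holds for any number of beams. Section \ref{sec3} gives the gain for four or more beams, the instability criterion and the proof of nonlinear instability. Section \ref{con} contains our conclusions.

\section{Two wave mixing geometry}\label{sec2}

Consider two beams $A_j\exp[i(\mathbf{k}_j\cdot\rr-\omega t)]$ with $\mathbf{k}_{1,2}=k(\pm\sin\theta,0,\cos\theta)$ and $k=2\pi n_0/\lambda$. In the steady state they produce the refractive index
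\begin{equation}\label{index}
n=n_0+\left[\frac{n_1e^{i\phi}A_1A_2^*}{2(I_d+I)}\,e^{i\mathbf{K}\cdot\rr}+\mathrm{cc}\right],
\qquad \mathbf{K}=\mathbf{k}_1-\mathbf{k}_2 ,
\end{equation}
where $I=|A_1|^2+|A_2|^2$ is the local intensity, $I_d\geq0$ is the dark or background intensity, and $\phi$ is the shift between the grating and the fringes. We insert (\ref{index}) in the Helmholtz equation, keep the Bragg matched terms of first order in $n_1$, and drop $\partial_z^2A_j$. With $\Gamma=2\pi n_1/(\lambda\cos\theta)$, this gives
\begin{equation}
i(\partial_z+\tan\theta\,\partial_x)A_1+\frac{\nabla_\bot^2A_1}{2k\cos\theta}
+\frac{\Gamma e^{i\phi}}{2(I_d+I)}|A_2|^2A_1=0 .
\end{equation}
The equation for $A_2$ follows by exchanging the indices and reversing the signs of $\theta$ and $\phi$.

Let $I_0$ be the total intensity of the unperturbed input, and put
\begin{equation}
s=\frac{I_0}{I_d+I_0},\qquad g=\frac{\Gamma I_0}{2(I_d+I_0)},\qquad \gamma=e^{i\phi}.
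\end{equation}
From now on intensities are measured in units of $I_0$, the distance $z$ in units of $1/g$, and gains in units of $g$. For $u=A_1$ and $v=A_2$ we have
\begin{equation}\label{model}
i\partial_zu=L_+u-\frac{\gamma Q\,v}{1-s+sI},\qquad
i\partial_zv=L_-v-\frac{\gamma^*Q^*u}{1-s+sI},
\end{equation}
where $Q=uv^\dagger$ and $I=|u|^2+|v|^2$. Here the dagger is simply complex conjugation. We use it because $u$ and $v$ will be row vectors in section \ref{sec3}. The operators $L_\pm$ multiply a transverse Fourier component $e^{i\kk\cdot\rr}$ by
\begin{equation}
\Delta_\pm=\epsilon\pm w,\qquad
\epsilon=\frac{\kappa^2}{2gk\cos\theta},\qquad w=\frac{\kappa_x\tan\theta}{g}.
\end{equation}
Thus $\epsilon$ describes diffraction and $w$ describes walk-off. As $\kk$ varies, $(\epsilon,w)$ fills the region
\begin{equation}\label{range}
w^2\leq4B\epsilon,\qquad B=\frac{k\sin^2\theta}{2g\cos\theta}>0,
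\end{equation}
and $\Delta_\pm$ takes all values in $[-B,\infty)$. Our results are exact statements about (\ref{model}), which describes the crystal in the Bragg regime $B\gg1$ for $\kappa\ll K$. We allow $0\leq s\leq1$, where $s=0$ at fixed $g$ means that the denominator in (\ref{index}) is held constant. Up to complex conjugation, the model analysed in \cite{jisha} is the case $s=w=\phi=0$. We call the grating unshifted if $\gamma=\pm1$ and shifted otherwise.

For a plane wave, (\ref{model}) gives $\partial_z|u|^2=-\partial_z|v|^2$, so that $I=1$ for all $z$. We introduce the fringe contrast $a$, the power imbalance $b$ and their combination $d$,
\begin{equation}\label{abd}
a=2|Q|,\qquad b=|u|^2-|v|^2,\qquad d=\sqrt{a^2+b^2}.
\end{equation}
Since $\partial_z|u|^2=-2|Q|^2\sin\phi$ and $\partial_zQ=-i\gamma bQ$, we have
\begin{equation}\label{flow}
\partial_za=ab\sin\phi,\qquad \partial_zb=-a^2\sin\phi ,
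\end{equation}
and $d$ is conserved. For two beams, $d=1$.

Small perturbations of the plane wave satisfy
\begin{eqnarray}
i\partial_z\delta u=L_+\delta u-\gamma(Q\,\delta v+q\,v),\nonumber\\
i\partial_z\delta v=L_-\delta v-\gamma^*(Q^*\delta u+q^*u),\label{lin}
\end{eqnarray}
where
\begin{equation}
q=\delta u\,v^\dagger+u\,\delta v^\dagger-2sQ\chi,\qquad
\chi=\re(\delta u\,u^\dagger+\delta v\,v^\dagger).
\end{equation}
The sidebands at $\kk$ and the conjugates of those at $-\kk$ obey a closed linear system of ordinary differential equations. We define the gain $G(\kk)$ as the largest exponential growth rate, as $z\to\infty$, of the solutions of this system. The plane wave is called unstable if $G(\kk)>0$ for some $\kk\neq0$.

Suppose first that the grating is unshifted, so that the intensities $I_1$ and $I_2$ are constant. We write $u=\sqrt{I_1}(1+c_1)e^{i\gamma I_2z}$, $v=\sqrt{I_2}(1+c_2)e^{i\gamma I_1z}$ and $\varrho_j=c_j+c_j^*$. To first order,
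\begin{equation}
i\partial_zc_1=L_+c_1-\gamma[I_2(1-sI_2)\varrho_2-sI_1I_2\varrho_1].
\end{equation}
Combining this equation with its conjugate, for components proportional to $e^{i(\kk\cdot\rr-\Omega z)}$, gives
\begin{equation}
[(\Omega-w)^2-\epsilon^2]\varrho_1=-2\gamma\epsilon[I_2(1-sI_2)\varrho_2-sI_1I_2\varrho_1].
\end{equation}
A second relation has the indices exchanged and $w$ reversed. Since $4I_1I_2=a^2$, their determinant vanishes when
\begin{equation}\label{quartic}
\fl Y^2-4w^2\Omega^2-\gamma sa^2\epsilon Y-(1-s)a^2\epsilon^2=0,\qquad Y=\Omega^2+w^2-\epsilon^2 .
\end{equation}
This is a dispersion relation of the usual cross phase modulation type \cite{agr2,kour}. For $w=0$ it gives
\begin{equation}\label{twgain}
\fl G=\re\sqrt{\epsilon(\nu-\gamma\mu-\epsilon)},\qquad
\mu=\frac{sa^2}{2},\qquad \nu=\sqrt{\mu^2+(1-s)a^2}.
\end{equation}
For equal beams and $\gamma=1$ we obtain $G=\re\sqrt{\epsilon(1-s-\epsilon)}$, which at $s=0$ is the spectrum of \cite{jisha}. The variation of the denominator is not a small correction. In physical units the peak gain is $\Gamma s(1-s)/4\leq\Gamma/16$, compared with $\Gamma/4$ when the denominator is fixed at $I_0$. For $s=\gamma=1$ the gain (\ref{twgain}) vanishes for every beam ratio. Walk-off then restores the instability. Indeed, (\ref{quartic}) is a monic quadratic in $\Omega^2$ with constant term $(w^2-\epsilon^2)(w^2-\epsilon^2-a^2\epsilon)$, so it has a negative root when
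\begin{equation}\label{band}
\epsilon^2<w^2<\epsilon^2+a^2\epsilon .
\end{equation}
If $a>0$, this band meets the region (\ref{range}) for every $0<\epsilon<4B$.

We next derive a bound which is valid for all $\phi$. Let $S(z)=\langle|\delta u|^2+|\delta v|^2\rangle$ be the power in the perturbation, the brackets denoting the transverse average. The terms of (\ref{lin}) containing $L_\pm$, $Q\,\delta v$ and $Q^*\delta u$ form a Hermitian operator and do not change $S$. Hence
\begin{equation}\label{dS}
\frac12\frac{dS}{dz}=-\left\langle\im\big[\gamma q\,(\delta u\,v^\dagger-u\,\delta v^\dagger)^*\big]\right\rangle .
\end{equation}
The saturation can be absorbed by setting $\tilde u=\delta u-s\chi u$ and $\tilde v=\delta v-s\chi v$. This substitution does not increase the power, because
\begin{equation}\label{contr}
|\tilde u|^2+|\tilde v|^2=|\delta u|^2+|\delta v|^2-s(2-s)\chi^2 .
\end{equation}
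With $\xi=\tilde uv^\dagger$ and $\zeta=u\tilde v^\dagger$ we have $q=\xi+\zeta$ and $\delta u\,v^\dagger-u\,\delta v^\dagger=\xi-\zeta$. The right hand side of (\ref{dS}) is therefore the average of
\begin{equation}\label{form}
(|\zeta|^2-|\xi|^2)\sin\phi-2\,\im(\xi^*\zeta)\cos\phi .
\end{equation}
By the Cauchy--Schwarz inequality we may write $\xi=|v|\hat\xi$ and $\zeta=|u|\hat\zeta$ with $|\hat\xi|\leq|\tilde u|$ and $|\hat\zeta|\leq|\tilde v|$. As a Hermitian form in $(\hat\xi,\hat\zeta)$, expression (\ref{form}) has trace $b\sin\phi$ and determinant $-|u|^2|v|^2=-(1-b^2)/4$. Its larger eigenvalue $\Lambda(b)$ is nonnegative, and (\ref{contr}) then yields
\begin{equation}\label{bound}
\frac{dS}{dz}\leq2\Lambda(b)S,\qquad
\Lambda(b)=\frac12\left[b\sin\phi+\sqrt{1-b^2\cos^2\phi}\,\right].
\end{equation}
This holds at every $z$, for every perturbation and every $s$.

The bound settles the case of a shifted grating. Let $d=1$, let $b_0=b(0)$ with $|b_0|<1$, and take $0<\phi<\pi$, since the opposite sign of $\phi$ corresponds to exchanging the beams. By (\ref{flow}), $\partial_zb=-(1-b^2)\sin\phi$, so $b$ falls from $b_0$ to $-1$. Using $4\Lambda(b)\Lambda(-b)=1-b^2$, we find
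\begin{equation}
\fl \int_0^\infty2\Lambda\,dz=\int_{-1}^{b_0}\frac{db}{2\Lambda(-b)\sin\phi}
=\Big[\cot\phi\,\arcsin(b\cos\phi)-\ln\Lambda(-b)\Big]_{-1}^{b_0}.
\end{equation}
As $\Lambda(1)=\sin\phi$, it follows that for all $z\geq0$
\begin{equation}\label{finite}
\frac{S(z)}{S(0)}\leq\frac{\sin\phi}{\Lambda(-b_0)}
\exp\left\{\left[\frac{\pi}{2}-\phi+\arcsin(b_0\cos\phi)\right]\cot\phi\right\}.
\end{equation}
\emph{Two beams which write a shifted grating therefore have no MI, and their total amplification of a perturbation is bounded independently of the crystal length.} For the diffusion response $\phi=\pi/2$ the bound is $2/(1-b_0)$, so that equal beams can at most double the power of a perturbation. This value is optimal. The uniform phase perturbation $\delta u=0$, $\delta v=iv$ solves (\ref{lin}) and has $S(z)/S(0)=|v(z)|^2/|v(0)|^2\to2/(1-b_0)$.

\section{Forward four wave mixing geometry}\label{sec3}

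In forward four wave mixing a second pair of beams $A_3,A_4$, which does not interfere with the first pair, shares the same grating \cite{jisha}. The product $A_1A_2^*$ in (\ref{index}) is then replaced by $A_1A_2^*+A_3A_4^*$, and $I$ is the sum of the four intensities. As in \cite{jisha}, all pairs have the same linear propagation terms. We treat $N$ pairs at once by introducing the row vectors
\begin{equation}
u=(A_1,A_3,\ldots,A_{2N-1}),\qquad v=(A_2,A_4,\ldots,A_{2N}).
\end{equation}
The governing equations are again (\ref{model}), and the derivations of (\ref{flow}), (\ref{lin}) and (\ref{bound}) hold as written.

Let $\Psi$ be the $2\times N$ matrix with rows $u$ and $v$, and let $\Psi_0$ be its unperturbed value at $z=0$. Multiplying $v$ by a constant phase, we may take $Q(0)\geq0$. In terms of the Pauli matrices and the input values of $a$ and $b$,
\begin{equation}
\rho\equiv\Psi_0\Psi_0^\dagger=\frac12(1+a\sigma_1+b\sigma_3),\qquad 1-d^2=4\det\rho .
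\end{equation}
The new feature is that $d$ can take any value in $[0,1]$. For four beams,
\begin{equation}\label{det}
1-d^2=4|A_1A_4-A_2A_3|^2 .
\end{equation}
Equations (\ref{model}) are invariant under multiplication of $\Psi$ on the right by a constant unitary matrix. If $d=1$, then $\Psi_0$ has rank one, and such a matrix moves all the light into the first pair. By (\ref{lin}), perturbations of the empty pairs decouple and conserve their power. The gain for $d=1$ is therefore that of section \ref{sec2}. This applies to the four equal beams of \cite{jisha}, whose spectrum is the two wave spectrum with $g$ doubled.

We now take an arbitrary input and begin with $\gamma=1$. Let the subscript `off' denote the off-diagonal part of a $2\times2$ matrix, let $L=\mathrm{diag}(L_+,L_-)$, and let $\rho_{\mathrm{d}}=\rho-\rho_{\mathrm{off}}$. We make the unitary change of variables
\begin{equation}\label{frame}
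\Psi=\exp(-i\rho_{\mathrm{d}}z)\,\Phi\,\exp(i\Psi_0^\dagger\Psi_0z).
\end{equation}
Both factors are symmetries of (\ref{model}) at fixed $z$, so the equation for $\Phi$ has no explicit $z$ dependence:
\begin{equation}\label{Phi}
i\partial_z\Phi=L\Phi-\rho_{\mathrm{d}}\Phi+\Phi\Psi_0^\dagger\Psi_0
-\frac{(\Phi\Phi^\dagger)_{\mathrm{off}}\,\Phi}{1-s+s\,\mathrm{tr}(\Phi\Phi^\dagger)} .
\end{equation}
Since $\Psi_0\Psi_0^\dagger\Psi_0=\rho\Psi_0$, the constant $\Phi=\Psi_0$ is a solution. The periodic exchange of energy between the beams is thus contained entirely in the last factor of (\ref{frame}). Linearization about $\Psi_0$ gives
\begin{equation}\label{dPhi}
i\partial_z\delta\Phi=(L-\rho)\delta\Phi+R\Psi_0-H\Psi_0 ,
\end{equation}
where
\begin{equation}
R=\delta\Phi\,\Psi_0^\dagger,\qquad
H=(R+R^\dagger)_{\mathrm{off}}-s\,\mathrm{tr}(R+R^\dagger)\,\rho_{\mathrm{off}} .
\end{equation}
Multiplying (\ref{dPhi}) on the right by $\Psi_0^\dagger$, we obtain a closed equation for the $2\times2$ matrix $R$, whatever the value of $N$:
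\begin{equation}\label{R}
i\partial_zR=LR-[\rho,R]-H\rho .
\end{equation}

This reduction neither loses nor creates an instability. Perturbations with $R=0$ evolve under the Hermitian operator $L-\rho$ and have real frequencies. If $d<1$, every matrix $R$ arises from some $\delta\Phi$. If $d=1$, the matrices which arise are those with $R\mathbf{e}=0$, where $\mathbf{e}$ is the null vector of $\rho$. The surplus variables $R\mathbf{e}$ obey $i\partial_z(R\mathbf{e})=(L-\rho)R\mathbf{e}$, so their frequencies are real as well. Hence (\ref{dPhi}) and (\ref{R}) have the same nonreal frequencies at each $\kk$.

We insert the two sidebands $R=Ue^{i(\kk\cdot\rr-\Omega z)}+V^\dagger e^{-i(\kk\cdot\rr-\Omega^*z)}$ and expand
\begin{eqnarray}
U+V=\frac12(p_0+p_1\sigma_1+ip_2\sigma_2+p_3\sigma_3),\nonumber\\
U-V=\frac12(m_0+m_1\sigma_1+im_2\sigma_2+m_3\sigma_3).
\end{eqnarray}
With $q_1=p_1-sap_0$ and $h=(q_1\sigma_1+ip_2\sigma_2)/2$, equation (\ref{R}) becomes
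\begin{equation}
\fl \Omega U=(\epsilon+w\sigma_3)U-[\rho,U]-h\rho,\qquad
\Omega V=-V(\epsilon-w\sigma_3)-[\rho,V]+\rho h .
\end{equation}
The sum and the difference of these give eight equations with real constant coefficients,
\begin{equation}\label{eight}
\fl \begin{array}{ll}
\Omega p_0=\epsilon m_0+wp_3, & \Omega m_0=\epsilon p_0+wm_3-aq_1,\\[2pt]
\Omega p_1=\epsilon m_1+wm_2, & \Omega m_1=\epsilon p_1+wp_2-bm_2-q_1,\\[2pt]
\Omega p_2=\epsilon m_2+wm_1+a(p_3-sbp_0),\quad & \Omega m_2=(\epsilon-1)p_2+wp_1-bm_1+am_3,\\[2pt]
\Omega p_3=\epsilon m_3+wp_0, & \Omega m_3=\epsilon p_3+wm_0+am_2 .
\end{array}
\end{equation}

To evaluate the characteristic polynomial of this system, we use the abbreviations
\begin{eqnarray}
W=\Omega^2-\epsilon^2,\qquad X=W-w^2+\epsilon,\qquad Y=W+w^2,\nonumber\\
Z=b\Omega-w(2\epsilon-1),\qquad F=\Omega^2+\epsilon^2-\epsilon ,
\end{eqnarray}
and put $f_1=a(p_3-sbp_0)$, $f_2=sap_0$ and $f_3=am_3$. Adding and subtracting the two middle rows of (\ref{eight}) gives
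\begin{eqnarray}
\Omega(p_1\pm p_2)-\Delta_\pm(m_1\pm m_2)=\pm f_1,\nonumber\\
(1-\Delta_\pm)(p_1\pm p_2)+(\Omega\pm b)(m_1\pm m_2)=f_2\pm f_3 .
\end{eqnarray}
These two systems have determinants $X\pm Z$, and their solution yields
\begin{eqnarray}
\fl (X^2-Z^2)\,p_1=(bX-\Omega Z)f_1+(\epsilon X-wZ)f_2+(wX-\epsilon Z)f_3,\nonumber\\
\fl (X^2-Z^2)\,m_2=[(\epsilon-1)X-wZ]f_1-\Omega Zf_2+\Omega Xf_3 .\label{p1m2}
\end{eqnarray}
The equations for $\Omega p_0$ and $\Omega p_3$ are solved by $p_0=\epsilon t_0$, $p_3=\epsilon t_3$, $m_0=\Omega t_0-wt_3$ and $m_3=\Omega t_3-wt_0$. The two remaining equations then read
\begin{equation}\label{two}
Yt_0-2w\Omega t_3+aq_1=0,\qquad Yt_3-2w\Omega t_0-am_2=0 .
\end{equation}
According to (\ref{p1m2}),
\begin{equation}
q_1=a\,\frac{\alpha_0t_0+\alpha_3t_3}{X^2-Z^2},\qquad
m_2=a\,\frac{\beta_0t_0+\beta_3t_3}{X^2-Z^2},
\end{equation}
where
\begin{eqnarray}
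\alpha_0=\epsilon wZ-w^2X+s\epsilon[(\epsilon-b^2)X+(b\Omega-w)Z-X^2+Z^2],\nonumber\\
\beta_0=-w\Omega X+s\epsilon[b(1-\epsilon)X+(bw-\Omega)Z],\nonumber\\
\alpha_3=(\epsilon b+w\Omega)X-2\epsilon\Omega Z,\qquad \beta_3=FX-\epsilon wZ .
\end{eqnarray}
The $2\times2$ minors of the coefficients in (\ref{p1m2}), for the columns $(1,2)$, $(1,3)$ and $(2,3)$, equal $X^2-Z^2$ times $\epsilon(1-\epsilon)$, $\epsilon w$ and $\epsilon\Omega$. The Cauchy--Binet formula, together with the term $-sap_0$ in $q_1$, then gives
\begin{equation}
\fl \frac{\alpha_3\beta_0-\alpha_0\beta_3}{X^2-Z^2}
=s\epsilon\beta_3-\epsilon^2[w^2+s(F-bw\Omega)]=\epsilon[sW(F-w^2)-\epsilon w^2].
\end{equation}
The characteristic polynomial of (\ref{eight}) is $X^2-Z^2$ times the determinant of (\ref{two}), that is,
\begin{eqnarray}
\fl D(\Omega;\epsilon,w)=(Y^2-4w^2\Omega^2)(X^2-Z^2)
+a^2[Y(\alpha_0-\beta_3)+2w\Omega(\alpha_3-\beta_0)]\nonumber\\
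+a^4\epsilon[sW(F-w^2)-\epsilon w^2].\label{D}
\end{eqnarray}
The elimination assumed $\epsilon\neq0$ and $X^2\neq Z^2$, but the result is a polynomial identity and so holds without these conditions.

The case $\gamma=-1$ reduces to $\gamma=1$ on reversing the signs of $z$ and $L$. The roots of $D$ are real or occur in conjugate pairs, so reversing $z$ does not alter the gain. \emph{For an unshifted grating and any input, the gain is therefore}
\begin{equation}\label{gain0}
G(\kk)=\max\{\im\Omega:\ D(\Omega;\gamma\epsilon,\gamma w)=0\}.
\end{equation}

Two special cases of (\ref{D}) decide which inputs are unstable. The first is $a=0$, when the fringes of the different pairs cancel. The factor $Y^2-4w^2\Omega^2$ has the real roots $\pm\epsilon\pm w$, and $X\pm Z=0$ gives
\begin{equation}\label{azero}
G=\frac12\max_\pm\re\sqrt{1-b^2-(2\gamma\Delta_\pm-1)^2}\qquad(a=0).
\end{equation}
The second is $w=0$, which holds exactly for modulations along $y$. Then $D=WP$, where
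\begin{equation}\label{cubic}
\fl P=W(X^2-b^2\Omega^2)-a^2FX-sa^2\epsilon[X(W+b^2)-2b^2\Omega^2-a^2F]
\end{equation}
is a monic cubic in $\Omega^2$. At $\Omega=0$ we have $W=-\epsilon^2$ and $X=-F=\epsilon(1-\epsilon)$, so that
\begin{equation}\label{P0}
P|_{\Omega=0}=\epsilon^2(1-\epsilon)\left[(a^2-\epsilon^2)(1-\epsilon)-sa^2(d^2-\epsilon^2)\right].
\end{equation}
Whenever this is positive, the cubic has a negative root $\Omega^2$ and there is gain. For small $\epsilon$ of either sign, (\ref{P0}) equals $a^2(1-sd^2)\epsilon^2+O(\epsilon^3)$. Hence all sufficiently long modulations along $y$ grow if $a>0$ and $sd^2<1$, for both signs of $\gamma$. The only other case with $a>0$ is $s=d=1$. It is equivalent to two wave mixing, and is unstable by (\ref{twgain}) for $\gamma=-1$ and by (\ref{band}) for $\gamma=1$.

We turn to the shifted grating, $\sin\phi\neq0$. If $a=0$ at the input, the plane wave is constant and we put $b_\infty=b$. If $a>0$, equation (\ref{flow}) reads $\partial_zb=-(d^2-b^2)\sin\phi$, and $b$ tends to
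\begin{equation}\label{binf}
b_\infty=-d\,\mathrm{sgn}(\sin\phi),
\end{equation}
while $a$ decays as $e^{-d|\sin\phi|z}$. Since $|\partial_zu|^2+|\partial_zv|^2=a^2/4$, the amplitudes $u$ and $v$ themselves converge exponentially, and so do the coefficients of (\ref{lin}). We can therefore apply Perron's theorem \cite{hartman}: if the coefficient matrix of a linear system is continuous and has a limit as $z\to\infty$, the exponential growth rates of its nonzero solutions are exactly those of the limiting system.

In the limiting system $Q=0$, $|u|^2=(1+b_\infty)/2$ and $|v|^2=(1-b_\infty)/2$. The part of $\delta u$ orthogonal to $v$ and the part of $\delta v$ orthogonal to $u$ propagate freely. The Fourier components at $\pm\kk$ of $\xi=\delta u\,v^\dagger$ and $\zeta=u\,\delta v^\dagger$ satisfy
\begin{equation}\label{pair}
\fl i\partial_z\xi=\Delta\xi-\gamma|v|^2(\xi+\zeta),\qquad
i\partial_z\zeta=-\Delta\zeta+\gamma|u|^2(\xi+\zeta),\qquad \Delta=\Delta_\pm .
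\end{equation}
Signal and idler equations of this type, which also underlie (\ref{azero}), are familiar from parametric scattering \cite{sturman}. What matters here is that they govern every input, with the pump ratio fixed by (\ref{binf}). Their frequencies obey
\begin{equation}\label{quad}
\Omega^2-\Delta^2+\gamma(\Delta-b_\infty\Omega)=0 .
\end{equation}

Let $|b_\infty|<1$ and $\Delta\neq0$. A real root of (\ref{quad}) would require both $\Delta=b_\infty\Omega$ and $\Omega^2=\Delta^2$, which is impossible. For large $|\Delta|$ the roots approach $\Delta-\gamma|v|^2$ and $-\Delta+\gamma|u|^2$, which lie on opposite sides of the real axis. By continuity, one root has $\im\Omega>0$ for every $\Delta\neq0$. As $\Delta_++\Delta_-=2\epsilon$, there is then gain at every $\kk\neq0$. If instead $|b_\infty|=1$ or $\Delta=0$, one root is real and the other has imaginary part $b_\infty\sin\phi$. (For $|b_\infty|=1$ either $\xi$ or $\zeta$ vanishes identically, which removes only the real root.) In all cases the larger imaginary part is nonnegative, so the free components do not affect the result. \emph{For a shifted grating and any input, the gain is independent of $s$ and equals}
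\begin{equation}\label{gain1}
G(\kk)=\frac{b_\infty\sin\phi}{2}
+\frac12\max_\pm\left|\im\sqrt{(2\Delta_\pm-\gamma)^2-\gamma^2(1-b_\infty^2)}\right| .
\end{equation}

Collecting these cases, and recalling that $\Delta_\pm$ ranges over $[-B,\infty)$, we arrive at the complete criterion in terms of the input values of $a$ and $b$.
\begin{enumerate}
\item \emph{Unshifted grating, $a>0$.} The plane wave is always unstable. It is unstable to modulations with $w=0$ unless $s=d=\gamma=1$.
\item \emph{Unshifted grating, $a=0$.} For $\gamma=1$ it is unstable if and only if $|b|<1$. For $\gamma=-1$ it is unstable if and only if $|b|<1$ and $2B>1-\sqrt{1-b^2}$. The last condition always holds in the Bragg regime.
\item \emph{Shifted grating, $a>0$.} It is unstable if and only if $d<1$, which for four beams means $A_1A_4\neq A_2A_3$. In that case every $\kk\neq0$ has gain. For $d=1$ the amplification is limited by (\ref{finite}).
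\item \emph{Shifted grating, $a=0$.} It is unstable unless $b=-\mathrm{sgn}(\sin\phi)$, that is, unless all the light already travels in the direction towards which energy is transferred.
\end{enumerate}

We next find how large the gain can be. Inequality (\ref{bound}) implies, for every $\phi$, $s$ and $N$,
\begin{equation}\label{Gbound}
G(\kk)\leq\Lambda(b_\infty),
\end{equation}
where $b_\infty=b$ for an unshifted grating. In that case the bound is $\frac12\sqrt{1-b^2}$. It is attained for every $b$ and $s$ by (\ref{azero}) at $\Delta_\pm=\gamma/2$, a detuning which is available if $\gamma=1$ or $B\geq1/2$. For a shifted grating with $\cos\phi\neq0$, take $\Delta=1/(2\cos\phi)$. Then $2\Delta-\gamma=-i\gamma\tan\phi$, the radicand in (\ref{gain1}) is $-\gamma^2(\tan^2\phi+1-b_\infty^2)$, and $G=\Lambda(b_\infty)$. For $\cos\phi=0$ the same value is approached as $\Delta\to\infty$. \emph{Thus every input which writes a shifted grating has the peak gain}
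\begin{equation}\label{peak}
\sup_{\kk}G=\frac12\left[\sqrt{1-d^2\cos^2\phi}-d\,|\sin\phi|\right],
\end{equation}
\emph{provided that $\cos\phi\geq0$ or $2B|\cos\phi|\geq1$.} Otherwise (\ref{peak}) is an upper bound.

As an example, let three equal beams generate the fourth, so that $A_1=A_2=A_3$ and $A_4=0$ at the input, and let $s=1$. Then $a=2/3$, $b=1/3$ and $d=\sqrt5/3$. For $\phi=0$ the square bracket in (\ref{P0}) is $16/81-4\epsilon/9-5\epsilon^2/9+\epsilon^3$, which decreases to $2/81$ as $\epsilon$ goes from $0$ to $1/3$. All modulations along $y$ with $0<\epsilon\leq1/3$ therefore grow, although four equal beams have no gain along $y$. For $\phi=\pi/2$ the peak gain is $(3-\sqrt5)/6$, or about $1.3$~cm$^{-1}$ for the value $\Gamma=20$~cm$^{-1}$ used for BaTiO$_3$ in \cite{jisha}. Four equal beams, by contrast, can at most double the power of a perturbation.

It remains to show that the nonlinear terms cannot arrest the growth at a level which vanishes with the seed. We adapt a standard bootstrap argument \cite{guo}. Let $\delta$ stand for the perturbation of $\Phi$ if the grating is unshifted, and of $\Psi$ if it is shifted. Suppose that the plane wave is unstable, and put $G_*=\sup G$, which is finite by (\ref{Gbound}). Since $G$ is continuous, we can choose $\kk\neq0$ and numbers $\eta$ and $G'$ with
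\begin{equation}
G_*/2<\eta<G(\kk),\qquad G_*<G'<2\eta .
\end{equation}
We consider periodic perturbations $\delta=\sum_l\delta_le^{il\kk\cdot\rr}$ with the norm $\|\delta\|=\sum_l|\delta_l|$. This norm is submultiplicative, and the nonlinearity is analytic in $\delta$ and $\delta^*$ near $I=1$. The nonlinear remainder is therefore at most $C\|\delta\|^2$ for small $\|\delta\|$, uniformly in $z$, and a solution exists as long as it stays small.

We also need a bound on the linear evolution which is uniform in $l$. The vector $(\delta_l,\delta_{-l}^*)$ has $4N$ components and evolves with the coefficient matrix $-i[E_l+M+M_1(z)]$. Here $E_l$ is real and diagonal, $M$ and $M_1$ do not depend on $l$, and $M_1$ is zero or decays exponentially. Bring $E_l+M$ to upper triangular form by a unitary transformation. Its strictly upper part $T_l$ is also that of the transformed matrix $M-M^\dagger$, and so is bounded independently of $l$. The expansion of the exponential in powers of $T_l$ terminates, and gives \cite{vanloan}
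\begin{equation}
\big\|e^{-i(E_l+M)z}\big\|\leq e^{G_*z}\sum_{j=0}^{4N-1}\frac{(\|T_l\|z)^j}{j!}.
\end{equation}
Because $M_1$ is integrable, Gronwall's inequality now shows that the linear propagator from $z'$ to $z\geq z'$ has norm at most $Ce^{G'(z-z')}$, after enlarging $C$ if necessary.

Let $\delta^{\mathrm{lin}}$ be a linear solution which contains only the harmonics $\pm\kk$ and grows at the rate $G(\kk)$. The function $e^{-\eta z}\|\delta^{\mathrm{lin}}(z)\|$ is unbounded, so there are arbitrarily large $\ell$ for which its maximum over $[0,\ell]$ lies at $z=\ell$. Scale the solution so that $\|\delta^{\mathrm{lin}}(\ell)\|=\tau$. Then $\|\delta^{\mathrm{lin}}(z)\|\leq\tau e^{-\eta(\ell-z)}$ on $[0,\ell]$. Let $\delta$ be the nonlinear solution with the same input. As long as $\|\delta(z)\|\leq2\tau e^{-\eta(\ell-z)}$, Duhamel's formula gives
\begin{equation}\label{boot}
\|\delta(z)-\delta^{\mathrm{lin}}(z)\|\leq\frac{4C^2\tau^2}{2\eta-G'}\,e^{-2\eta(\ell-z)}
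\leq\frac{\tau}{2}\,e^{-\eta(\ell-z)},
\end{equation}
where $\tau$ has been fixed small enough, independently of $\ell$. This improves the assumed bound from $2\tau$ to $3\tau/2$, so by continuity (\ref{boot}) holds on all of $[0,\ell]$. Consequently $\|\delta(0)\|\leq\tau e^{-\eta\ell}$, while $|\delta_1(\ell)|+|\delta_{-1}(\ell)|\geq\tau/2$. \emph{For every unstable input, there are arbitrarily weak seeds which transfer at least the fixed fraction $\tau^2/8$ of the input power to the sidebands under the full equations (\ref{model}).}

\section{Conclusion}\label{con}

We have obtained the MI gain of all plane waves of PR two wave and forward four wave mixing, for any grating phase and saturation and with walk-off included. For any number of beam pairs, the gain depends on the input only through the fringe contrast and the power imbalance. Every input which writes an unshifted grating is unstable. An input which writes a shifted grating is unstable precisely when its pairs do not all have the same complex amplitude ratio. The reason is that the energy transfer then stops before either direction is emptied, and the remaining light continues to pump the sidebands. Four equal beams belong to the exceptional set which behaves as two beams, and so they do not show this effect. By (\ref{det}) and (\ref{peak}), the phase of a single input beam is enough to tune their peak gain from zero to its largest value, which may be useful for controlling pattern formation.

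These results concern the steady state of an isotropic medium with one shared grating and the same propagation terms for all pairs. For a shifted grating the gain describes the growth after the energy transfer, whose length scale is $1/(gd|\sin\phi|)$ in physical units, while the bound (\ref{bound}) holds in a crystal of any length. Temporal instabilities and the patterns which finally emerge have not been treated here.

\end{document}
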